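\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Complete classification of rational rogue waves to the NLS-Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All bounded rational solutions of the NLS-Boussinesq equation are determined, on every plane-wave background and without assuming a determinant form. Each of them is proved to be a Gram determinant solution attached to the roots of a quartic dispersion equation. A simple root contributes one integer order, a double root contributes two, and the free parameters are listed without redundancy. On the background of Zhang and Chen, their family of high-order rogue waves is complete exactly when $|\alpha|\ge\alpha_c\approx0.6538$. Below this value the remaining solutions are the mixed waves built on two roots. Rational rogue waves exist if and only if the background has baseband modulation instability, and the squared $L^2$ norm of their long-wave component in space-time is quantized. The same proof shows that the known rational rogue waves of the focusing NLS equation and of the Boussinesq equation are the only ones.
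\end{abstract}

\begin{keyword}
High-order rogue wave, NLS-Boussinesq equation, KP reduction, completeness, binary Darboux transformation
\end{keyword}
\end{frontmatter}

\section{Introduction}

Rogue waves rise from a uniform background and then return to it. They were first discussed for the ocean and have since been observed in optics \cite{Solli}. Their standard model is the rational solution of the focusing nonlinear Schr\"odinger (NLS) equation found by Peregrine \cite{Peregrine}. Higher orders were obtained by Akhmediev, Ankiewicz and Soto-Crespo \cite{AAS}. Families with free parameters were then given by Dubard et al.\ \cite{DGKM}, by Guo, Ling and Liu \cite{GLL}, and by Ohta and Yang \cite{OY}. Recently Conte found a recurrence that generates them \cite{Conte}.

Coupled systems have more kinds of rogue waves, because their dispersion equations have more roots. Waves of different shapes can coexist in the coupled NLS equations \cite{ZGL}. For the three-wave system, Yang and Yang constructed families attached to one simple root, to two simple roots and to a double root \cite{YY3}. Baronio et al.\ linked the existence of rogue waves to baseband modulation instability \cite{Baronio}.

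The KP reduction technique and the Darboux transformation both start from a chosen form of solution, so they do not tell whether other rogue waves exist. The closest results in that direction concern other equations. Krichever \cite{Krichever} and Wilson \cite{Wilson} described the complex rational solutions of the KP hierarchy that decay in $x$. Chakravarty and Zowada organized a large family of real KP-I lumps by partitions \cite{CZ}. Liu, Wei and Yang proved that algebraically decaying solutions of the elliptic Boussinesq equation are rational, and found the degrees of their tau functions \cite{LWY}.

Here we consider the NLS-Boussinesq equation
\begin{equation}\label{sys}
i\Phi_t-\Phi_{xx}-u\Phi=0,\qquad
u_{xx}+u_{xxxx}+3(u^2)_{xx}-3u_{tt}+(|\Phi|^2)_{xx}=0,
\end{equation}
which couples a Langmuir envelope $\Phi$ to a real acoustic field $u$ \cite{Rao}. Its solitons were given in \cite{HS}, and rogue waves in \cite{MQ}. Zhang and Chen \cite{ZC} constructed rogue waves of every order $N$ on the background $|\Phi|=1$, $u=0$, using one root of a quartic equation. Cheng and Huang later studied the patterns of rogue waves in this system \cite{CH}.

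In this paper we prove the converse of such constructions: every bounded rational solution of \eqref{sys}, on any background, occurs exactly once in an explicit list. To our knowledge, no such theorem was known for \eqref{sys} or for the focusing NLS equation. The determinants in the list are of the types used in \cite{OY,YY3,ZC}. What is new is that they exhaust all solutions. The proof uses Krichever's pole ansatz \cite{Krichever}, local conditions of Duistermaat--Gr\"unbaum type \cite{DG}, and the description of reductions by invariant subspaces \cite{SW}. We combine these with an analysis of both kinds of poles of \eqref{sys}, and with an induction that removes the poles while keeping the solution real and regular.

Section 2 sets up the Gram determinants. Section 3 studies the poles of an arbitrary rational solution. Section 4 uses reality and regularity to prove the Theorem. Section 5 discusses the dependence on the background, and Section 6 treats high-order waves and two related equations. Section 7 concludes.

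\section{The Gram form of the NLS-Boussinesq equation derived from the KP hierarchy}

We write $h^*(x,t)=\overline{h(\bar x,\bar t)}$, and $\dagger$ denotes $*$ combined with transposition. ``Generic $t$'' means all but finitely many $t$. Limits $x\to\infty$ and residues in $x$ are taken at generic $t$. Put
\[
E(z)=e^{zx-iz^2t},\qquad \cH_w=i\partial_t-\partial_x^2-w,
\]
so that $\cH_0E(z)=0$. A rational function of $(x,t)$ times $E(p)$ is called \emph{quasi-rational with exponent $p$}.

A \emph{rational wave} is a solution of \eqref{sys} with $\Phi=e^{i(\alpha x+\omega t)}R$ and $\alpha,\omega\in\mathbb R$, where $R$ and the real function $u$ are rational in $(x,t)$ and bounded on the part of $\mathbb R^2$ where they are defined. We allow $R\equiv0$. No decay in $t$ is assumed.

Every rational wave has a background. Indeed $u=u_0(t)+O(1/x)$, and the second equation gives $\ddot u_0=0$. Since $u_0$ is bounded, it is constant. If $R=R_0(t)x^{-l}+\cdots$ with $R_0\ne0$, the first equation gives $i\dot R_0=(\omega-\alpha^2+u_0)R_0$. Since $R_0$ is rational, it is constant and $\omega=\alpha^2-u_0$. Thus $R$ has a constant limit $\rho e^{i\vartheta}$ with $\rho\ge0$, and the background is
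\[
\Phi_0=\rho e^{i(\alpha x+(\alpha^2-u_0)t+\vartheta)},\qquad u=u_0 .
\]
With $a=i\alpha$, $\beta=1+6u_0$, $v=u-u_0$ and $\phi=e^{iu_0t}\Phi=RE(a)$, Eq.~\eqref{sys} becomes
\begin{equation}\label{red}
\cH_v\phi=0,\qquad 3v_{tt}=(\beta v+v_{xx}+3v^2+\phi\phi^*)_{xx}.
\end{equation}
The classification will be governed by the function
\begin{equation}\label{Q}
Q(z)=z^3+\frac{\beta}{4}z-\frac{\rho^2}{8(z-a)} .
\end{equation}

We recall the binary Darboux transformation \cite{MS}. Let $w$ be real, let $f=(f_1,\dots,f_N)$ be a row of solutions of $\cH_w\psi=0$, and let $g$ be another solution. The equations
\begin{equation}\label{Om}
\Omega_x=f^\dagger g,\qquad \Omega_t=i(f_x^\dagger g-f^\dagger g_x)
\end{equation}
are compatible, and we call a solution a \emph{primitive} $\Omega(f,g)$. Suppose that $G=\Omega(f,f)$ is Hermitian and invertible. Then
\begin{equation}\label{BD}
F=fG^{-1}\quad\text{and}\quad g-F\,\Omega(f,g)\quad\text{solve}\quad \cH_{\tilde w}\psi=0,\qquad \tilde w=w+2\partial_x^2\log|\det G|,
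\end{equation}
and $-G^{-1}$ is a primitive $\Omega(F,F)$. These facts follow by differentiation, using $\partial_x\log|\det G|=Ff^\dagger$ and $i\Omega_t-\Omega_{xx}=-2f_x^\dagger g$.

For $\Rp p>0$, let $\cF_p$ be the space of functions $\cA(\partial_z)E(z)|_{z=p}$ with $\cA$ a polynomial. The degree of such a function is $\deg\cA$. Let $\cF=\bigoplus_p\cF_p$. Throughout, $V=\bigoplus_pV_p$ denotes a finite-dimensional space with $V_p\subset\cF_p$. Let $D_p$ be the set of degrees of the nonzero elements of $V_p$, and put
\[
n_p=\sum_{d\in D_p}d-\binom{|D_p|}{2}.
\]
We call $V$ \emph{reduced} if it contains no $E(p)$, that is, if no $D_p$ contains $0$.

Choose a basis $f_j=\cA_j(\partial_z)E|_{z=p_j}$ of $V$, with distinct degrees inside each $V_p$, and define
\[
G=\int_{-\infty}^xf^\dagger f,\qquad v_V=2\partial_x^2\log\det G,\qquad
T_Vg=g-fG^{-1}\int_{-\infty}^xf^\dagger g,
\]
\[
\psi_V(z)=T_VE(z),\qquad B_V(z)=\prod_j\frac{z-p_j}{z+\bar p_j}.
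\]
The matrix $G$ is positive definite. The objects $v_V$ and $T_V$ do not depend on the basis, and $\cH_{v_V}\psi_V=0$ by \eqref{BD}. Note that $|B_V(a)|=1$.

\begin{lemma}\label{gram}
\begin{enumerate}
\item[(a)] $\det G=\tau\prod_j|E(p_j)|^2$, where $\tau(x,t)$ is a positive polynomial whose top homogeneous part is
\[
C\prod_p|x-2ipt|^{2n_p},\qquad C>0 .
\]
Moreover $\psi_V=E(z)(B_V(z)+\sigma/\tau)$, where $\sigma$ is a polynomial in $(x,t)$ of lower degree than $\tau$. Its coefficients are rational in $z$, with poles only at the points $-\bar p_j$.
\item[(b)] The kernel of $T_V$ on $\cF$ is $V$. If $g\in\cF_p\setminus V$, then
$v_{V+\mathbb Cg}=v_V+2\partial_x^2\log\int_{-\infty}^x|T_Vg|^2$.
\item[(c)] For every $V$ there is a reduced $V'$ with $v_{V'}=v_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $\det G$ and $\psi_V\det G$ are determinants, multilinear in the $f_j$ and in the $f_j^*$. By Cauchy's formula, $\det G$ is obtained by applying $\prod_j\cA_j(\partial_{z_j})\overline{\cA}_j(\partial_{y_j})$, at $z_j=p_j$ and $y_j=\bar p_j$, to
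\begin{equation}\label{cauchy}
\frac{\prod_{j<k}(z_j-z_k)(y_j-y_k)}{\prod_{j,k}(z_j+y_k)}\prod_je^{(z_j+y_j)x-i(z_j^2-y_j^2)t}.
\end{equation}
For $\psi_V\det G$ there is an extra factor $E(z)\prod_j(z-z_j)/(z+y_j)$.

Each derivative that falls on an exponential raises the degree in $(x,t)$ by at most one. In the group of variables $z_j$ with $p_j=p$, at least $\binom{|D_p|}2$ derivatives must fall on the Vandermonde factor of that group. The terms of highest degree sum to a nonzero multiple of the Wronskian of the monomials $X^d$, $d\in D_p$, where $X=x-2ipt$. This Wronskian is a nonzero multiple of $X^{n_p}$. The variables $y_j$ give the conjugate factor. In these terms the extra factor is not differentiated, so it contributes $E(z)B_V(z)$.

(b) Differentiation in $x$ verifies
\[
\int_{-\infty}^x(T_Vg)^*\,T_Vh=\int_{-\infty}^xg^*h-\Big(\int_{-\infty}^xg^*f\Big)G^{-1}\Big(\int_{-\infty}^xf^\dagger h\Big).
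\]
The right side is the Schur complement of $G$ in an enlarged Gram matrix. For $h=g$ it is the squared distance from $g$ to $V$ in $L^2(-\infty,x)$. Both claims follow.

(c) For $U=\mathbb CE(p)$ we have $v_U=0$ and $T_U=(\partial_x-p)(\partial_x+\bar p)^{-1}$, which preserves every $\cF_{p'}$. If $U\subset V$, the Schur complement gives $v_V=v_{T_UV}$, and $\dim T_UV=\dim V-1$. Repeat this step until the space is reduced.
\end{proof}

A function $H$ holomorphic in $\Rp z>0$ acts on $\cF$ by $H(\partial_x)\partial_z^dE=\partial_z^d(HE)$. Let $\delta_H$ be the derivative at $\varepsilon=0$ along the real flow $V_\varepsilon=e^{\varepsilon H(\partial_x)}V$. It is real-linear in $H$.

\begin{lemma}\label{flow}
For $v=v_V$,
\[
(\beta v+v_{xx}+3v^2+\rho^2|\psi_V(a)|^2)_{xx}-3v_{tt}=4\partial_x\delta_Qv .
\]
\end{lemma}

\begin{proof}
Clearly $\delta_zv=v_x$. By the Gram solution of the KP equation \cite{Hirota}, $\det G$ satisfies $(D_{x_1}^4-4D_{x_1}D_{x_3}+3D_{x_2}^2)\det G\cdot\det G=0$, where $x_1=x$, $x_2=-it$ and $x_3$ is the time of the flow $H=z^3$. This means
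\[
4\partial_x\delta_{z^3}v=(v_{xx}+3v^2)_{xx}-3v_{tt}.
\]
For $H=1/(z-a)$ put $\hat f=(\partial_x-a)^{-1}f$. Since $\bar a=-a$, we have $\delta_HG=\hat f^\dagger\hat f$ and $\psi_V(a)=E(a)(1-fG^{-1}\hat f^\dagger)$. Hence
\[
\partial_x\delta_H\log\det G=\partial_x(\hat fG^{-1}\hat f^\dagger)=1-|\psi_V(a)|^2,
\]
and therefore
\begin{equation}\label{neg}
\delta_{1/(z-a)}v=-2(|\psi_V(a)|^2)_x .
\end{equation}
Combining the three flows as in \eqref{Q} proves the lemma.
\end{proof}

\section{The poles of an algebraic solution to the NLS-Boussinesq equation}

In this section $(\phi,v)$ comes from an arbitrary rational wave. We work in a small disc of generic complex times, where the poles $x=q_j(t)$ of $v$ are distinct and holomorphic. Near one pole $q$, put
\[
s=x-q(t),\qquad \mu=-\tfrac i2\dot q,\qquad W=v+\tfrac14\dot q^2-\tfrac12\ddot q\,s .
\]
A subscript $k$ on $v$, $W$ or $\phi\phi^*$ denotes the coefficient of $s^k$. In the variables $(s,t)$ we have $e^{-\mu s}\cH_ve^{\mu s}=i\partial_t-\partial_s^2-W$.

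Suppose that $W=-m(m+1)s^{-2}+O(s^{-1})$ and $\psi=e^{\mu s}\sum_{k\ge0}c_k(t)s^{k-m}$. Then the coefficient of $s^{k-m-2}$ in $e^{-\mu s}\cH_v\psi$ is
\begin{equation}\label{rec}
k(2m+1-k)c_k+i\dot c_{k-2}-\sum_{j=1}^kW_{j-2}c_{k-j}.
\end{equation}
For the conjugate equation, replace $\mu$ by $-\mu$ and $i$ by $-i$.

\begin{lemma}\label{local}
At each pole, $W=-m(m+1)s^{-2}+\sum_{k\ge0}W_ks^k$ with $m\in\{1,2\}$, and $W_k=0$ for odd $k\le2m-1$.
\end{lemma}

\begin{proof}
In the variables $(s,t)$, the second equation of \eqref{red} reads
\begin{equation}\label{mov}
3(v_{tt}-2\dot qv_{st}-\ddot qv_s+\dot q^2v_{ss})=(\beta v+P)_{ss},\qquad P=v_{ss}+3v^2+\phi\phi^* .
\end{equation}

First let $\phi\not\equiv0$. From $v=(i\phi_t-\phi_{xx})/\phi$, the pole of $v$ has order at most two and $v_{-2}=-m(m+1)$ for an integer $m\ge0$. Each of $\phi$ and $\phi^*$ begins with $s^{-m}$ or $s^{m+1}$. So we may write
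\[
\phi=e^{\mu s}\sum_{k\ge0}A_ks^{k-m},\qquad \phi^*=e^{-\mu s}\sum_{k\ge0}\hat A_ks^{k-m},
\]
and $\phi\phi^*$ either has a pole of order exactly $2m$ or is regular. The left side of \eqref{mov} is $O(s^{-4})$, so $P=O(s^{-2})$. The coefficient of $s^{-4}$ in $v_{ss}+3v^2$ is $3m(m+1)(m^2+m-2)$. Hence either $m\le1$, or $m=2$ and $A_0\hat A_0=-72$.

If $\phi\equiv0$, a pole of $v$ of order above two leaves $(v^2)_{ss}$ unbalanced. The same coefficient then gives $v_{-2}\in\{0,-2\}$. In this case we take $m\le1$ and $A_k=\hat A_k=0$.

Next,
\[
0=P_{-3}=(2+6v_{-2})v_{-1}+(\phi\phi^*)_{-3}.
\]
For $m=0$ and $m=1$ the right side equals $2v_{-1}$ and $-10v_{-1}$. For $m=2$, \eqref{rec} gives $4A_1=v_{-1}A_0$ and $4\hat A_1=v_{-1}\hat A_0$, so it equals $-34v_{-1}-36v_{-1}$. In every case $v_{-1}=0$. Thus $m=0$ is not a pole, and $A_1=\hat A_1=0$.

The coefficient of $s^{-3}$ in \eqref{mov} is now $6\ddot qv_{-2}=12v_{-2}v_1+2(\phi\phi^*)_{-1}$, that is,
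\[
6v_{-2}W_1+(\phi\phi^*)_{-1}=0 .
\]
If $m=1$, then $(\phi\phi^*)_{-1}=A_0\hat A_1+A_1\hat A_0=0$, so $W_1=0$.

If $m=2$, then \eqref{rec} with $k=3$ gives $6A_3=W_1A_0$ and $6\hat A_3=W_1\hat A_0$. Hence $(\phi\phi^*)_{-1}=-24W_1$ and $-60W_1=0$. So $W_1=0$ and $A_3=0$. Finally, \eqref{rec} with $k=5$ gives $W_3A_0=0$, and $A_0\neq0$.
\end{proof}

A \emph{wave function} of a potential $w$ is a solution $\psi=E(z)\chi$ of $\cH_w\psi=0$ in which $\chi$ is rational in $(x,t,z)$ and $\chi\to1$ as $x\to\infty$. For example, $\psi_V/B_V$ is a wave function of $v_V$.

\begin{lemma}\label{wave}
(a) If $\varphi$ and $g$ are quasi-rational solutions of $\cH_v\psi=0$, then $\varphi^*g$ has no residues in $x$.
(b) The potential $v$ has a wave function.
\end{lemma}

\begin{proof}
Let $\cQ_q$ be the space of series $e^{\mu s}\sum_{k\ge0}c_k(t)s^{k-m}$ with $c_k=0$ for odd $k\le2m-1$. By Lemma \ref{local} and \eqref{rec}, every meromorphic solution lies in $\cQ_q$. Also $\cH_v\cQ_q\subset\cQ_q$, since \eqref{rec} then vanishes for $k=0$ and for all odd $k\le2m+1$.

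(a) A solution has no pole where $v$ is regular, since $\psi_{xx}$ would be unbalanced. At a pole $q$ of $v$, the residue has the form $\sum_{k+l=2m-1}\hat c_kc_l$. Every term has one odd index, so it vanishes.

(b) We seek
\[
\chi=1+\sum_j\sum_{k=1}^{m_j}\gamma_{jk}(x-q_j)^{-k}
\]
with $E(z)\chi\in\cQ_{q_j}$ for all $j$. Let $b_{j0}+b_{j1}s+\cdots$ be the regular part of $\chi$ at $q_j$, and let $\zeta_j=z-\mu_j$. The $b_{jk}$ are affine in the unknowns $\gamma$, with coefficients independent of $z$. The conditions are
\[
\gamma_{j1}=-\frac{b_{j0}}{\zeta_j}\quad(m_j=1),\qquad
\gamma_{j1}=-\frac{3b_{j0}}{\zeta_j}-\frac{3b_{j1}}{\zeta_j^2},\quad
\gamma_{j2}=-\frac{\gamma_{j1}}{\zeta_j}\quad(m_j=2).
\]
This is a square linear system with matrix $I+O(1/z)$, so it has a unique solution for large $z$.

The function $E^{-1}\cH_v(E\chi)$ is rational in $x$, vanishes at infinity, and satisfies the same local conditions. Its coefficients solve the homogeneous system, so it is zero.

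By Cramer's rule, $\chi$ is rational in $x$, $z$, $q_j$ and $\dot q_j$. By uniqueness, it is unchanged when analytic continuation in $t$ permutes the algebraic functions $q_j$. Hence it is rational in $t$.
\end{proof}

\section{Complex conjugate condition, regularity and completeness}

Call a potential $w$ \emph{regular} if it is real and rational, and has no real pole in $x$ for generic real $t$. The potential $v$ of a rational wave is regular because it is bounded.

\begin{lemma}\label{res}
Let $w$ be regular, and let $\varphi$ be a quasi-rational solution of $\cH_w\psi=0$ with exponent $p$. Let $\eta(z)=E(z)\chi$ be a family of solutions with $\chi$ rational in $(x,t,z)$.
\begin{enumerate}
\item[(a)] $\chi$ is a finite sum $\sum_lb_l(z)R_l(x,t)$ of products of rational functions.
\item[(b)] $\varphi^*\eta(z)$ has no residues in $x$. The same holds with $\eta$ replaced by any of its Laurent coefficients in $z$.
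\item[(c)] If $\Rp p=0$, $\varphi/E(p)\to0$ as $x\to\infty$, and $\varphi^*\varphi$ has no residues, then $\varphi=0$. In particular, if $\chi\to0$ as $x\to\infty$, then $\eta=0$.
\item[(d)] Let $g$ be a quasi-rational solution with exponent $z\ne-\bar p$, such that $\varphi^*g$ has no residues. Then there is a unique primitive $\Omega(\varphi,g)$ equal to $E(p)^*E(z)$ times a rational function. It satisfies $\Omega\sim\varphi^*g/(z+\bar p)$ as $x\to\infty$. For $g=\eta(z)$, the rational factor is also rational in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that an irreducible factor of the denominator of $\chi$ involves $z$ together with $x$ or $t$. The potential $w$ is regular along its zero set. If the factor involves $x$, then $\eta_{xx}$ is more singular there than every other term of $\cH_w\eta$. If it does not, then $\eta_t$ is. Both cases are impossible.

(b) By (a), the poles $x=q(t)$ do not depend on $z$. By the compatibility of \eqref{Om}, $(\varphi^*\eta)_t$ is the $x$-derivative of a meromorphic function. So the residue at $q(t)$ is independent of $t$. On the other hand, this residue has the form
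\[
A(t)\exp\{(z+\bar p)(q(t)-i(z-\bar p)t)\}
\]
with $A$ algebraic. For all but at most two values of $z$, the argument of the exponential is a nonconstant algebraic function of $t$. The exponential is then transcendental, and the residue must be zero. By analyticity it is zero for all $z$, and we may expand in $z$.

(c) For generic real $t$, the function $\varphi^*\varphi$ is rational in $x$ and is $O(x^{-2})$. It has no real poles and no residues. Hence $\int_{\mathbb R}|\varphi|^2dx=0$. For the last claim, apply this and (b) to $\varphi=\eta(ik)$ with $k$ real.

(d) Put $c=z+\bar p$. Integration by parts reduces $e^{cx}$ times a rational function to a sum of terms $r_je^{cx}/(x-q_j)$, and here all $r_j$ vanish. So an $x$-primitive of the stated form exists for each generic $t$. It is unique because $e^{-cx}$ is not rational. Its coefficients therefore solve a linear system over $\mathbb C(t)$, or over $\mathbb C(t,z)$, and are rational. The defect in the second equation of \eqref{Om} is independent of $x$ and equals $e^{cx}$ times a rational function of $x$, so it is zero. The asymptotic formula follows by comparing leading terms.
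\end{proof}

\begin{lemma}\label{onto}
Every quasi-rational solution $\varphi$ of $\cH_{v_V}\psi=0$ with exponent $p$, where $\Rp p>0$, equals $T_Vg$ for some $g\in\cF_p$.
\end{lemma}

\begin{proof}
The entries $F_j$ of $F=fG^{-1}$ are quasi-rational solutions with exponents $-\bar p_j$. The vector $\int_{-\infty}^xf^\dagger E(z)$ is meromorphic in $z$, and its derivatives in $x$ and $t$ are entire in $z$. So its principal parts do not depend on $(x,t)$. They are those of
\[
\Lambda(z)=\int_{-\infty}^0f^\dagger(x,0)e^{zx}dx,
\]
whose entries are linearly independent rational functions vanishing at infinity. The principal parts of $\psi_V$ are those of $-F\Lambda(z)$. Hence each $F_j$ is a linear combination of Laurent coefficients of $\psi_V$. By Lemma \ref{res}(b), $F_j^*\varphi$ has no residues.

We now choose $\Omega=\Omega(F,\varphi)$. If $p_j\ne p$, we take $\Omega_j$ from Lemma \ref{res}(d). It is a rational function times $E(p)/E(p_j)$. If $p_j=p$, then $F_j^*\varphi$ is rational and has a rational $x$-primitive. On an interval of generic times, we add a function of $t$ to it so that \eqref{Om} holds.

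Apply \eqref{BD} with the row $F$ and the matrix $-G^{-1}$. It shows that $g=\varphi+f\Omega$ solves $\cH_0g=0$. The quotient $g/E(p)$ is rational in $x$. It has no poles, because the potential is zero. So it is a polynomial in $x$, and $g\in\cF_p$.

Finally, $(G\Omega)_x=f^\dagger f\Omega+f^\dagger\varphi=f^\dagger g$, and $G\Omega\to0$ as $x\to-\infty$. Hence $T_Vg=g-f\Omega=\varphi$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{main}
If a regular potential $w$ has a wave function, then $w=v_V$ for exactly one reduced $V$.
\end{lemma}

\begin{proof}
Let $\psi=E\chi$ be the wave function, so that $i\chi_t=\chi_{xx}+2z\chi_x+w\chi$. By Lemma \ref{res}(a), $\chi=1+\sum_lb_l(z)R_l$ with the $b_l$ linearly independent. Then each $R_l$ is $O(1/x)$.

\emph{Step 1: the degree.} Expand $\chi-1$ at $z=\infty$. A leading term of order $z^k$ with $k\ge0$ would have a coefficient independent of $x$, and hence zero. So $\chi=1+\xi/z+O(z^{-2})$, where $\xi=O(1/x)$ and $w=-2\xi_x$. In particular $w$ has no residues. Together with $w=(i\psi_t-\psi_{xx})/\psi$, this gives
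\[
w=-\sum_j\frac{m_j(m_j+1)}{(x-q_j)^2}
\]
with positive integers $m_j$. Put $d=\frac12\sum_jm_j(m_j+1)$. Then $w\sim-2d/x^2$ and $\xi\sim-d/x$. We use induction on $d$. If $d=0$, take $V=0$. From now on let $d>0$.

\emph{Step 2: a pole in the left half-plane.} Fix a generic real $t$ and write $\chi=1+c(z)/x+O(x^{-2})$. The rational function $c(z)=-d/z+O(z^{-2})$ is not constant, so it has a pole.

For real $k$, the rational function $\psi(ik)^*\psi(ik)$ has no residues by Lemma \ref{res}(b). Its coefficient of $1/x$ therefore vanishes, so $c(ik)+\overline{c(ik)}=0$. Thus $c(z)=-\overline{c(-\bar z)}$, and the poles of $c$ are symmetric about the imaginary axis.

Consequently $\chi$ has a pole $z_0$ with $\Rp z_0\le0$. The leading Laurent coefficient $\varphi$ of $\psi$ at $z_0$ is a nonzero solution, and $\varphi/E(z_0)$ is rational of order $x^{-l}$ at infinity, with $l\ge1$. By Lemma \ref{res}(b), $\varphi^*\varphi$ has no residues. By Lemma \ref{res}(c), $\Rp z_0\ne0$. Hence $z_0=-\bar p$ with $\Rp p>0$.

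\emph{Step 3: lowering the degree.} Take $J=\Omega(\varphi,\varphi)$ and $\Omega(\varphi,\psi)$ from Lemma \ref{res}(d). For generic real $t$,
\[
J=-\int_x^\infty|\varphi|^2<0 .
\]
So $J/|E(z_0)|^2$ is a real rational function with no real zeros or poles, and it has order $x^{-2l}$ at infinity. It follows that
\[
\tilde w=w+2\partial_x^2\log|J|
\]
is regular and that $\tilde w\sim-2(d-2l)/x^2$. By \eqref{BD}, $\psi-\varphi\,\Omega(\varphi,\psi)/J$ solves $\cH_{\tilde w}\psi=0$. Its quotient by $E(z)$ is rational in $(x,t,z)$ and tends to
\[
1-\frac{z_0+\bar z_0}{z+\bar z_0}=\frac{z+\bar p}{z-p}.
\]
Dividing by this limit gives a wave function of $\tilde w$. By induction, $\tilde w=v_{\tilde V}$ for some $\tilde V$.

\emph{Step 4: going back.} By \eqref{BD}, $\tilde\varphi=\varphi/J$ solves $\cH_{\tilde w}\psi=0$. It is quasi-rational with exponent $p$, and $\int_{-\infty}^x|\tilde\varphi|^2=-1/J$. By Lemma \ref{onto}, $\tilde\varphi=T_{\tilde V}g$ with $g\in\cF_p$. Lemma \ref{gram}(b) now gives
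\[
v_{\tilde V+\mathbb Cg}=\tilde w-2\partial_x^2\log|J|=w .
\]
By Lemma \ref{gram}(c), the space may be taken reduced.

\emph{Step 5: uniqueness.} Let $v_V=v_{V'}$ with both spaces reduced. Lemma \ref{res}(c) gives $\psi_V/B_V=\psi_{V'}/B_{V'}$. In $\Rp z>0$, both $\psi_V(z)$ and $\psi_{V'}(z)$ are holomorphic in $z$. By Lemma \ref{gram}(b), neither vanishes identically in $(x,t)$ at any such $z$. So $B_V/B_{V'}$ has no zero or pole in $\Rp z>0$, which forces $B_V=B_{V'}$. Then $\psi_V=\psi_{V'}$, and differentiation in $z$ gives $T_V=T_{V'}$ on $\cF$. Taking kernels gives $V=V'$.
\end{proof}

\begin{lemma}\label{inv}
Let $H$ be holomorphic in $\Rp z>0$. Then $\partial_x\delta_Hv_V=0$ if and only if $H(\partial_x)V\subset V$.
\end{lemma}

\begin{proof}
If $V$ is invariant, then $V_\varepsilon=V$ and $\delta_Hv_V=0$.

For the converse, note that the flow preserves each $D_p$. So $B_V$ and $\deg\tau$ do not depend on $\varepsilon$. By Lemma \ref{gram}(a), both $\delta_Hv_V$ and $\delta_H\psi_V/E$ tend to zero as $x\to\infty$. The hypothesis therefore gives $\delta_Hv_V=0$.

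It follows that $\delta_H\psi_V$ solves $\cH_{v_V}\psi=0$, and it vanishes by Lemma \ref{res}(c). Thus $\delta_HT_V=0$ on $\cF$. For $g\in V$, differentiate the identity $T_{V_\varepsilon}e^{\varepsilon H(\partial_x)}g=0$ at $\varepsilon=0$. This gives $T_VH(\partial_x)g=0$, so $H(\partial_x)g\in V$.
\end{proof}

We can now state the classification. For $\rho>0$ and $z=ik$, the equation $Q'(z)=0$ is the real quartic
\begin{equation}\label{quartic}
2(\beta-12k^2)(k-\alpha)^2=\rho^2 .
\end{equation}
So $Q'$ has at most two zeros in $\Rp z>0$, counted with multiplicity. For $\rho=0$ it has at most one.

\begin{theorem}
Fix a background $(\Phi_0,u_0)$. For each zero $p$ of $Q'$ with $\Rp p>0$, put $\nu=2$ if it is simple and $\nu=3$ if it is double, and make the following choices.
\begin{enumerate}
\item[(i)] Choose integers $N_b\ge0$ for $1\le b\le\nu-1$. Put
\[
D_p=\{b+\nu j:\ 1\le b\le\nu-1,\ 0\le j<N_b\}.
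\]
\item[(ii)] For each $b$ with $N_b>0$, put $d_b=b+\nu(N_b-1)$. Choose complex numbers $c_{b,d}$ for $0\le d<d_b$, $d\notin D_p$.
\end{enumerate}
Let $V_p$ be spanned by the functions
\begin{equation}\label{gens}
\Big(\partial_z^{d_b}+\sum_{d<d_b,\ d\notin D_p}c_{b,d}\,\partial_z^d\Big)\Big[(Q(z)-Q(p))^jE(z)\Big]_{z=p},\qquad 0\le j<N_b,
\end{equation}
and let $V=\bigoplus_pV_p$. Write these basis functions as $f_k=\cA_k(\partial_z)E|_{z=p_k}$, and for $\ell=0,1$ put
\[
\tau_\ell=\det_{j,k}\left(\overline{\cA}_j(\partial_y)\cA_k(\partial_z)\left[\frac1{z+y}\Big(\frac{a-z}{a+y}\Big)^{\ell}e^{(z+y)x-i(z^2-y^2)t}\right]_{z=p_k,\ y=\bar p_j}\right),
\]
an empty determinant being $1$. Then
\begin{equation}\label{sol}
\Phi=\frac{\Phi_0}{B_V(a)}\,\frac{\tau_1}{\tau_0},\qquad u=u_0+2\partial_x^2\log\tau_0
\end{equation}
is a rational wave with background $(\Phi_0,u_0)$.

Conversely, every rational wave with this background is given by \eqref{sol} for exactly one choice of the integers $N_b$ and the numbers $c_{b,d}$.

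All these waves are smooth on $\mathbb R^2$ and localized in space and time: $\Phi-\Phi_0=O(r^{-1})$ and $u-u_0=O(r^{-2})$ as $r=\sqrt{x^2+t^2}\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{cauchy}, $\tau_0=\det G$ and $\psi_V(a)=E(a)\tau_1/\tau_0$. So \eqref{sol} means
\begin{equation}\label{sol2}
v=v_V,\qquad \phi=\rho e^{i\vartheta}\psi_V(a)/B_V(a).
\end{equation}
For any $V$, this pair solves the first equation of \eqref{red}. By Lemmas \ref{flow} and \ref{inv}, it solves the second if and only if $Q(\partial_x)V\subset V$. Each form $|x-2ipt|^2$ is positive definite, so Lemma \ref{gram}(a) gives smoothness, boundedness and the stated decay.

Now take any rational wave. By Lemmas \ref{wave}(b) and \ref{main}, $v=v_V$ for a unique reduced $V$. The difference $\phi-\rho e^{i\vartheta}\psi_V(a)/B_V(a)$ is a quasi-rational solution with imaginary exponent, and its rational factor tends to zero. It vanishes by Lemmas \ref{wave}(a) and \ref{res}(c). Thus \eqref{sol2} is a bijection from the reduced $Q(\partial_x)$-invariant spaces onto the rational waves with the given background.

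It remains to list these spaces. Let $\nu$ be the order of the zero of $Q-Q(p)$ at $p$. On $\cF_p$, the operator $M=Q(\partial_x)-Q(p)$ kills the elements of degree below $\nu$ and lowers every other degree by exactly $\nu$. So if $V_p$ is invariant and $d\in D_p$ with $d\ge\nu$, then $d-\nu\in D_p$. Since $0\notin D_p$, no multiple of $\nu$ lies in $D_p$. Hence $V_p=0$ when $\nu=1$, and otherwise $D_p$ has the form (i).

For each $b$ with $N_b>0$, the space $V_p$ contains exactly one monic element $g_b$ of degree $d_b$ with no other term of a degree in $D_p$. The functions $M^jg_b$, $0\le j<N_b$, are those in \eqref{gens}. They have each degree in $D_p$ once, so they form a basis of $V_p$. Conversely, for any values of the $c_{b,d}$ we have $M^{N_b}g_b=0$. So \eqref{gens} spans a reduced invariant space, and this space determines the $g_b$.
\end{proof}

Counting the degrees and the parameters gives
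\begin{equation}\label{count}
\begin{array}{l|c|c}
 & n_p & \text{complex parameters}\\ \hline
\text{simple root, order }N & N(N+1)/2 & N\\
\text{double root, orders }(N_1,N_2) & N_1^2-N_1N_2+N_2^2+N_2 & \max(2N_1-1,\,2N_2)
\end{array}
\end{equation}
The polynomial $\tau$ has degree $2\sum_pn_p$. Translations in $x$ and $t$ are included among the parameters.

\section{Rogue waves to the NLS-Boussinesq equation on a general background}

In this section $\rho>0$, and ``rogue wave'' means a rational wave different from its background. We first locate the roots of \eqref{quartic}. The number of real roots depends only on $|\alpha|$. Put
\[
h(k)=2(\beta-12k^2)(k-|\alpha|)^2 .
\]
For $\beta\le0$ let $h_1=h_2=0$. For $\beta>0$ let
\[
h_1=h(k_-),\qquad h_2=\max\{h(k_+),0\},\qquad k_\pm=\frac{3|\alpha|\pm\sqrt{9\alpha^2+6\beta}}{12}.
\]

\begin{corollary}\label{cases}
\begin{enumerate}
\item[(a)] If $\rho^2\le h_2$, there is no rogue wave.
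\item[(b)] If $h_2<\rho^2\le h_1$, the rogue waves form one family for each $N\ge1$, parametrized by $\mathbb C^N$.
\item[(c)] If $\rho^2>h_1$ and $(\alpha,\beta)\ne(0,-2\sqrt6\rho)$, there are two simple roots $p_1,p_2$. The rogue waves form one family for each pair of orders $(N,N')\ne(0,0)$, parametrized by $\mathbb C^{N+N'}$.
\item[(d)] If $\alpha=0$ and $\beta=-2\sqrt6\rho$, there is one double root $p=\sqrt{-\beta/24}$. The rogue waves form the families in the second row of \eqref{count}.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\beta\le0$ we have $h\le0$. For $\beta>0$, the critical points of $h$ are $|\alpha|$ and $k_\pm$. The global maximum is $h_1$, and $h$ has a second positive local maximum exactly when $h_2>0$, its value being $h_2$. So \eqref{quartic} has four, two or no real roots, counted with multiplicity, according as $\rho^2\le h_2$, $h_2<\rho^2\le h_1$ or $\rho^2>h_1$.

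A nonreal double root means that
\[
(12k^2-\beta)(k-\alpha)^2+\tfrac12\rho^2=12(k^2-\alpha k+b)^2
\]
for some real $b$. Comparing coefficients gives $b=-\beta/24$, $\alpha\beta=0$ and $12b^2=\frac12\rho^2-\beta\alpha^2$. Since $\rho>0$, this forces $\alpha=0$ and $\beta^2=24\rho^2$. The roots are nonreal exactly when $\beta<0$. Now apply the Theorem.
\end{proof}

The background of \cite{ZC} is $\rho=\beta=1$. Here $h_2\le1/24$, while $h_1$ increases from $1/24$ to infinity as $|\alpha|$ grows. So $h_1=1$ at a single value $|\alpha|=\alpha_c$. This is the value $\alpha_c\approx0.6538$ at which the discriminant computed in \cite{ZC} changes sign.

The solutions in \cite{ZC} use one root $\theta$. Their recurrence relation states that $MA_k^{(\mu)}E=A_{k-2}^{(\mu+1)}E$, and $A_{2N-1}^{(0)}E$ is an arbitrary function of degree $2N-1$. For $\Rp\theta>0$ they are therefore exactly the waves with $V=V_\theta$. For any root $\theta$, the top part of their $\tau$ is a power of a single quadratic form. When both orders $N,N'$ are positive, the top part contains two different forms. Hence we obtain the following.

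\begin{corollary}
On the background $|\Phi|=1$, $u=0$, the family of \cite{ZC} contains all rogue waves, up to a constant phase, if and only if $|\alpha|\ge\alpha_c$. For $|\alpha|<\alpha_c$, the waves missing from it are exactly the mixed waves with $N,N'\ge1$.
\end{corollary}

The Theorem also turns the criterion of \cite{Baronio} into an equivalence within the rational class. We say that the background has \emph{baseband modulation instability} if the growth rate at wavenumber $K$, divided by $|K|$, has a positive limit as $K\to0$.

\begin{corollary}
A rogue wave exists if and only if the background has baseband modulation instability.
\end{corollary}

\begin{proof}
Put $\Phi=\Phi_0(1+A)$ and linearize \eqref{sys}. With $b=\Rp A$ we obtain
\[
(\partial_t-2\alpha\partial_x)^2b=-b_{xxxx}-v_{xx},\qquad 3v_{tt}=(\beta v+v_{xx}+2\rho^2b)_{xx}.
\]
Modes proportional to $e^{iK(x+2kt)}$ satisfy
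\[
(12k^2-\beta+K^2)\big(4(k-\alpha)^2-K^2\big)+2\rho^2=0,
\]
and their growth rate is $2|K\operatorname{Im}k|$. At $K=0$ this equation is \eqref{quartic}. So both conditions say that \eqref{quartic} has a nonreal root.
\end{proof}

\section{High-order rogue waves}

The simplest mixed wave has $N=N'=1$. Put $\theta_j=x-2ip_jt+c_j$ with $c_1,c_2\in\mathbb C$, and let $b=(p_1-p_2)^{-2}$ and $b_{jk}=(p_j+\bar p_k)^{-2}$. Define
\begin{align*}
\Theta(\theta;\eta)={}&(\theta_1\theta_2+b)(\eta_1\eta_2+\bar b)+b_{11}\theta_2\eta_2+b_{22}\theta_1\eta_1\\
&+b_{12}\theta_2\eta_1+b_{21}\theta_1\eta_2+b_{11}b_{22}+b_{12}b_{21}.
\end{align*}
Differentiating \eqref{cauchy} once in each variable, and absorbing constants into the $c_j$, gives
\[
u=u_0+2\partial_x^2\log\Theta(\theta;\theta^*),\qquad
\Phi=\Phi_0\,\frac{\Theta\big(\theta_j+\frac1{p_j-a};\ \theta_j^*-\frac1{\bar p_j+a}\big)}{\Theta(\theta;\theta^*)} .
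\]
Here $\Theta(\theta;\theta^*)$ is the two-lump polynomial of the KP equation \cite{SA}. For $\alpha=u_0=0$ and $\rho=1$, the roots satisfy $p_{1,2}^2=(-1\pm i\sqrt{23})/24$. By \eqref{count}, these are all the rogue waves with $\deg\tau=4$ in case (c) of Corollary \ref{cases}, and case (b) has none of this degree.

Integral relations involving triangular numbers were reported for the NLS and Boussinesq equations in \cite{AA,ABCD}. For \eqref{sys} the following identity holds at every order, whatever the parameters $c_{b,d}$ are.

\begin{corollary}
Every rational wave satisfies
\[
\iint_{\mathbb R^2}(u-u_0)^2\,dx\,dt=16\pi\sum_pn_p\Rp p .
\]
\end{corollary}

\begin{proof}
Let $L=\log\tau$. Integrating the second equation of \eqref{red} twice in $x$ gives
\[
6L_{tt}=\beta v+v_{xx}+3v^2+|\Phi|^2-\rho^2,
\]
since both sides vanish as $x\to\infty$. The rational functions $v$, $v_{xx}$ and $|\Phi|^2-\rho^2$ vanish at infinity and have no residues, the last by Lemma \ref{wave}(a). So their integrals over $x\in\mathbb R$ are zero, and $\int v^2dx=2\int L_{tt}\,dx$.

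By Lemma \ref{gram}(a),
\[
L_t=\sum_p2n_p\Rp\frac{-2ip}{x-2ipt}+O(r^{-2}).
\]
The principal value of $\int dx/(x-2ipt)$ is $i\pi\operatorname{sgn}t$. Hence the principal value of $\int L_t\,dx$ at $t=\pm T$ is $\pm4\pi\sum_pn_p\Rp p+O(1/T)$. Integrate $L_{tt}$ over $|t|\le T$ and let $T\to\infty$.
\end{proof}

Finally, we record the result for the two equations from which \eqref{sys} is built. The Boussinesq equation is the case $\Phi\equiv0$, which the Theorem covers with $\rho=0$. It has no nonconstant bounded rational solution for $\beta\ge0$. For $\beta<0$ the only root is $p=\sqrt{-\beta/12}$, and there is one family $\mathbb C^N$ for each $N$. These are the rogue waves constructed in \cite{YYB}. Together with the rationality theorem of \cite{LWY}, this lists all the algebraically decaying solutions considered there.

\begin{corollary}
Let $\Phi=e^{i(\alpha x+\omega t)}R$ solve $i\Phi_t=\Phi_{xx}+2|\Phi|^2\Phi$, where $\alpha,\omega$ are real and $R\not\equiv0$ is rational and bounded. Then $R$ tends to a constant $\rho e^{i\vartheta}\neq0$. Moreover $\Phi$ is given by \eqref{sol} with
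\[
u_0=2\rho^2,\qquad Q(z)=z+\frac{\rho^2}{z-a},\qquad p=a+\rho,\qquad \nu=2,
\]
for a unique $N\ge0$ and a unique parameter in $\mathbb C^N$.
\end{corollary}

\begin{proof}
Put $u=2|\Phi|^2$. The limit $R_\infty(t)$ of $R$ satisfies $i\dot R_\infty=(\omega-\alpha^2+2|R_\infty|^2)R_\infty$, so its modulus $\rho$ is constant. As in Section 2, $R_\infty$ is then constant, and \eqref{red} is replaced by $\cH_v\phi=0$ and $v=2\phi\phi^*-2\rho^2$.

We check Lemma \ref{local}. At a pole, $v$ has order at most two, while $\phi\phi^*$ has order $2m$. So $m=1$ and $A_0\hat A_0=-1$. By \eqref{rec}, $2A_1=v_{-1}A_0$ and $2\hat A_1=v_{-1}\hat A_0$. Hence $v_{-1}=2(A_0\hat A_1+A_1\hat A_0)=-2v_{-1}$, so $v_{-1}=0$ and $A_1=0$. Then \eqref{rec} with $k=3$ gives $W_1=0$.

Lemmas \ref{wave}--\ref{main} use nothing else about the second equation. So \eqref{sol2} holds for a unique reduced $V$, and $\rho>0$ because $\phi\not\equiv0$. By \eqref{neg}, the relation $v=2\phi\phi^*-2\rho^2$ is equivalent to $\delta_Qv=0$. By Lemma \ref{inv}, this says that $V$ is $Q(\partial_x)$-invariant. The only zero of $Q'$ in $\Rp z>0$ is the simple zero $a+\rho$, and the list in the Theorem applies.
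\end{proof}

Up to the symmetries of the NLS equation, these solutions are the Gram determinants of Ohta and Yang \cite{OY}. The known family of order $N$, with $2N-2$ real parameters and two translations, is therefore complete.

\section{Conclusion}

We have classified the bounded rational solutions of the NLS-Boussinesq equation. They correspond one to one to the reduced spaces $V$ that are invariant under $Q(\partial_x)$. Depending on the background, there are no rogue waves, one sequence of families, a two-index array of mixed families, or a two-index array attached to a double root. This determines when the family of \cite{ZC} is complete, and it makes baseband modulation instability necessary and sufficient for the existence of rational rogue waves. Localization in time turns out to be a consequence of boundedness.

The Theorem concerns rational solutions only. It says nothing about localized solutions that are not rational, or about rogue waves interacting with solitons and breathers. The particular equation enters the proof only through Lemmas \ref{flow} and \ref{local}, so other reductions of the KP hierarchy may be treated in the same way. For multicomponent systems, the open step is the analogue of Lemma \ref{local}, since poles with $m\ge3$ are then no longer excluded by the leading-order balance.

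\end{document}
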